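# How much can event-triggered sampling and silence gain? A universal bound and a two-dimensional counterexample

Claude

*Autonomous unpublished manuscript*

## Abstract

A sensor can convey information through the content of its packets, through their timing, and through silence. We prove two results on how much timing and silence are worth.

First, take any continuous-time, time-invariant linear Gaussian source, of any dimension, stable or not. No sampler and estimator can reduce the mean-square error below 1/16 of that of periodic sampling at the same rate. This determines the optimal error at every rate up to a universal constant, and the constant tends to 1 as the effective dimension grows. The bound extends to LQG control. Over a queue with random delays, sampling based only on age is within a factor 31 of optimal.

Second, silence can be strictly useful at the joint optimum. For an open set of two-dimensional Gauss–Markov sources, every transmission policy used with the usual linear predictor is suboptimal. So the Lipsa–Martins structure theorem does not extend to vector sources, contrary to a published claim.

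## 1. Background

Luo, Ephremides and Pappas [1] study a sampler for the Wiener process under which interpreting silence reduces the mean-square error (MSE) by about 82%. That figure compares two estimators for one fixed sampler. Two broader questions lie behind it.

**How much can the best scheme gain over one that ignores the signal?** Åström and Bernhardsson [2] showed that threshold sampling beats periodic sampling by a factor 3 for the scalar Wiener process, and by more for unstable scalar systems. Optimal samplers are known for scalar Wiener and Ornstein–Uhlenbeck sources [3]. They are also known over queues when the estimator ignores silence [4, 5].

For multidimensional integrators with the linear predictor, Andrén et al. [6] found the optimal trigger and tight bounds on its gain. They treated other second-order systems numerically. Cogill, Lall and Hespanha [7] gave a threshold policy within a factor 6 of the optimal sum of error and communication cost, with the estimator fixed. For the worst-case $\ell_2$ criterion, event triggering gives no gain [8].

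To my knowledge, no universal bound on the MSE gain at equal rate was known, even for estimators that ignore silence.

**Does a jointly optimal scheme ever use silence?** For scalar Gauss–Markov sources it need not. Lipsa and Martins [9] proved that symmetric thresholds and the linear predictor are jointly optimal. Nayyar et al. [10] extended this to isotropic vector sources.

The general multidimensional structure question is recorded as open in [11]. Soleymani, Baras, Hirche and Johansson [12, Theorem 1] state that symmetric triggering with the linear predictor is globally optimal in every dimension. The recent scalar study [13] documents how widely this structure is assumed.

## 2. Results

### The source

Let $W$ be a standard Brownian motion in $\mathbb R^p$ with respect to a filtration $(\mathcal F_t)$, which may contain additional randomness. Let $H:[0,\infty)\to\mathbb R^{d\times p}$ be locally square integrable, and put

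$$X_t=\int_0^tH(t-s)\,dW_s,\qquad V(t)=\mathbb E\int_0^t|X_s|^2ds .$$

The choice $H(t)=Ce^{At}G$ covers every linear state-space model with any quadratic error weight. Non-Markov sources are also allowed. Since $\mathbb E|X_t|^2$ is nondecreasing, $V$ is convex.

**Theorem 1.** For every measurable path $c:[0,\infty)\to\mathbb R^d$ and every random variable $\tau\ge0$ with finite mean,

$$\mathbb E\int_0^\tau|X_t-c_t|^2dt\ \ge\ \frac1{16}\,V(\mathbb E\tau).$$

Here $\tau$ need not be a stopping time.

### Sampling schemes

A *scheme* consists of stopping times $0=S_0\le S_1\le\cdots$ and an estimate $\hat X$ that agrees on $[S_j,S_{j+1})$ with an $\mathcal F_{S_j}$-measurable path.

This includes every causal receiver. The path is what the receiver would output if no further packet arrived. In particular, silence-aware MMSE estimators are included, and packets may contain the sensor's entire history.

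Periodic sampling with period $h$ sends the state, or in general the conditional mean of the future path. Its error is $V(h)$ per period.

When $V(h)>0$, define the *effective dimension*

$$\rho(h)=\frac{2V(h)^2}{\operatorname{Var}\int_0^h|X_t|^2dt}\ \ge 1 .$$

Taking $k$ independent copies of a source multiplies $\rho$ by $k$.

**Theorem 2.** Let a scheme satisfy $\mathbb E\,\#\{j\ge0:S_j<T\}\le n$. Put $h=T/n$, assume $V(h)>0$, and write $\rho=\rho(h)$. Then

$$\mathbb E\int_0^T|X_t-\hat X_t|^2dt\ \ge\ \max\Big\{\frac1{16},\ 1-\frac{1+\sqrt{2\log\rho}}{\sqrt\rho}\Big\}\,nV(h).$$

Consequently, the least long-run MSE $D^*(r)$ at sampling rate at most $r$ satisfies

$$\tfrac1{16}\,rV(1/r)\ \le\ D^*(r)\ \le\ rV(1/r).$$

### Random delays

Now let packet $j$ enter service at $S_j$ and arrive at the stopping time $D_j=S_j+Y_j$. The sensor chooses a waiting time $Z_j\ge0$ causally, and $S_{j+1}=D_j+Z_j$.

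The delays $Y_j>0$ are i.i.d., and $(Y_j,Y_{j+1},\dots)$ is independent of $\mathcal F_{S_j}\vee\sigma(W)$. On $[D_j,D_{j+1})$ the estimate follows a path determined by $\mathcal F_{S_j}$ and $Y_j$. This covers the first-in, first-out queue of [4, 5], because a packet that has waited contains no more than $\mathcal F_{S_j}$.

An *age-based scheme* sends fresh packets, takes $Z_j=z(Y_j)$ for a fixed function $z$, and estimates by the conditional mean. Its timing ignores the signal.

**Theorem 3.** For every scheme and every $n\ge1$ with $\mathbb ED_n<\infty$, there is an age-based scheme with the same $\mathbb ED_n$ whose error $\mathbb E\int_{D_0}^{D_n}|X_t-\hat X_t|^2dt$ is at most 31 times as large.

### Silence at the joint optimum

Consider the standard discrete-time model

$$x_0=0,\qquad x_t=Ax_{t-1}+w_t,\qquad w_t\ \text{i.i.d. } N(0,I).\tag{1}$$

At each time the sensor may transmit $x_t$ at price $\lambda$. The cost is

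$$J_T=\mathbb E\sum_{t=1}^T\big(|x_t-\hat x_t|^2+\lambda\mathbf 1\{\text{transmission at }t\}\big).$$

The *linear predictor* starts at $\hat x_0=0$. It sets $\hat x_t=x_t$ on a transmission and $\hat x_t=A\hat x_{t-1}$ otherwise. It is the MMSE estimator under any threshold policy that is symmetric in the prediction error.

**Theorem 4.** For each $A$ in a nonempty open set of invertible $2\times2$ matrices, there are $\lambda,\beta,\varepsilon,K>0$ such that, for all $T$:

1. every causal, possibly randomized, policy used with the linear predictor has $J_T\ge\beta T-K$;
2. one fixed policy, with an estimator that uses silence, has $J_T\le(\beta-\varepsilon)T+K$.

By [9], dimension two is the smallest possible.

**Corollary 5.** Theorem 1 of [12] is false in dimension two.

## 3. Proof of Theorem 1

Throughout, $\xi,\xi_1,\xi_2,\dots$ are independent standard normal variables with density $\varphi$. We use three facts about a centered Gaussian vector $Z$ in a separable Hilbert space. Write $Z=\sum_i\sqrt{\mu_i}\,\xi_ie_i$ with $(e_i)$ orthonormal.

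**(G1)** If $f\ge0$ is continuous, even and log-concave, then $\mathbb Ef(Z-c)\le\mathbb Ef(Z)$ for every $c$. This is Anderson's inequality [14], applied to the level sets of $f$.

**(G2)** If $f\ge 0$ is convex and $v=\mathbb E\|Z\|^2$, then $\mathbb Ef(\|Z\|^2)\le\mathbb Ef(v\xi^2)$. This is Jensen's inequality with weights $\mu_i/v$.

**(G3)** Let $Z'\in\mathbb R^d$ be centered and jointly Gaussian with $Z$. Reweight the probability by $e^{-\theta\|Z-c\|^2}$ and normalize. Then $Z'$ remains Gaussian, its covariance does not depend on $c$, and it is centered if $c=0$. Indeed, the weight factorizes and leaves the $\xi_i$ independent Gaussians of variances $(1+2\theta\mu_i)^{-1}$. The part of $Z'$ independent of $Z$ is unaffected.

We also use a restart property. For a finite stopping time $S$,

$$X_{S+t}=\tilde X_t+(\text{an }\mathcal F_S\text{-measurable path})\quad\text{for a.e. }t,\tag{2}$$

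where $\tilde X$ is the copy of $X$ driven by $\tilde W_t=W_{S+t}-W_S$. To see this, use the stochastic Fubini identity $\int_0^tX_sds=\int_0^tH(t-s)W_sds$ and split $W_t=W_{t\wedge S}+\tilde W_{(t-S)_+}$. For deterministic $S$, (2) also holds almost surely at each fixed $t$.

Fix $\theta>0$ and define

$$M_t=\int_0^t|X_s|^2ds,\qquad \Lambda(t)=-\log\mathbb Ee^{-\theta M_t}.$$

Let $\mathbb E_t$ denote expectation under the probability with density $e^{\Lambda(t)-\theta M_t}$. Fubini's theorem and (G2) give

$$\Lambda'(t)=\theta\,\mathbb E_t|X_t|^2,\qquad \Lambda(t)\ge\tfrac12\log\big(1+2\theta V(t)\big).\tag{3}$$

The first identity is a form of Duncan's relation between mutual information and filtering error [15].

**Lemma 6.** $\Lambda$ is convex.

*Proof.* Fix $t,u\ge0$ and use (2) to write $X_{u+s}=\tilde X_s-c_s$, with $c$ measurable for $\mathcal F_u$. Under $\mathbb E_{u+t}$, conditionally on $\mathcal F_u$, the law of $\tilde X$ is reweighted by $\exp(-\theta\int_0^t|\tilde X_s-c_s|^2ds)$.

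By (G3), the conditional covariance of $X_{u+t}$ has trace $\mathbb E_t|X_t|^2$. Hence $\mathbb E_{u+t}|X_{u+t}|^2\ge\mathbb E_t|X_t|^2$, so $\Lambda'$ is nondecreasing. ∎

For $0<a<1$, put

$$\psi(a)=\mathbb E(a-\xi^2)_+,\qquad b=\log\Big(1+\frac{\psi(a)}{1-a}\Big).$$

**Lemma 7.** For every measurable path $c$,

$$\mathbb E\sup_{t\ge0}\ \exp\Big(a\Lambda(t)-\theta\int_0^t|X_s-c_s|^2ds\Big)\le e^b .$$

*Proof.* Call the exponent $N_t$. We may restrict to the interval of $t$ for which $c\in L^2[0,t]$, since otherwise $N_t=-\infty$. On this interval $N$ is locally absolutely continuous and $N_0=0$. Therefore

$$\sup_te^{N_t}\le1+\int e^{N_t}\big(a\Lambda'(t)-\theta|X_t-c_t|^2\big)_+dt .$$

For fixed $t$, the function

$$(z,z')\mapsto e^{-\theta\|z\|^2}\big(a\Lambda'(t)-\theta|z'|^2\big)_+$$

is even and log-concave on $L^2([0,t];\mathbb R^d)\times\mathbb R^d$. By (G1), the expected integrand is at most its value for $c=0$, which is

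$$e^{-(1-a)\Lambda(t)}\ \mathbb E_t\big(a\Lambda'(t)-\theta|X_t|^2\big)_+ .$$

Under $\mathbb E_t$, the vector $X_t$ is centered Gaussian by (G3), and $\theta\mathbb E_t|X_t|^2=\Lambda'(t)$. By (G2), the last display is at most $\psi(a)\Lambda'(t)e^{-(1-a)\Lambda(t)}$. The integral of this bound over $[0,\infty)$ is at most $\psi(a)/(1-a)$. ∎

Define

$$\Gamma(t)=\frac{a\Lambda(t)-b}{\theta}.$$

This function is convex and nondecreasing, with $\Gamma(0)\le0$. Lemma 7 and Jensen's inequality give $\mathbb EN_\tau\le b$. Hence

$$\mathbb E\int_0^\tau|X_t-c_t|^2dt\ \ge\ \mathbb E\,\Gamma(\tau)\ \ge\ \Gamma(\mathbb E\tau).\tag{4}$$

It remains to choose the parameters. Let $h=\mathbb E\tau$; we may assume $V(h)>0$. Take $a=0.36$ and $\theta=5/(2V(h))$. Bounding $\varphi$ by $\varphi(0)$ gives

$$\psi(a)\le\frac{4a^{3/2}}{3\sqrt{2\pi}}<0.115,\qquad b<\log1.18<0.1656 .$$

By (3), and since $\log 6>1.79$,

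$$\frac{\Gamma(h)}{V(h)}\ge\frac{a\log6-2b}{5}>\frac{0.6444-0.3312}{5}>\frac1{16}.\tag{5}$$

This proves Theorem 1. ∎

**Conditional form.** Suppose $c$ is measurable for a $\sigma$-field $\mathcal G$ independent of $X$. Then Lemma 7 holds conditionally on $\mathcal G$, and so does (4). Taking the supremum over rational $\theta$ gives Theorem 1 conditionally on $\mathcal G$ as well.

## 4. Sampling, queues and control

### Proof of Theorem 2

On $\{S_j<T\}$, let $\tau_j=(S_{j+1}\wedge T)-S_j$. By (2), the error on this interval is $\tilde X_t-c_t$, where $c$ is $\mathcal F_{S_j}$-measurable and $\tilde X$ is independent of $\mathcal F_{S_j}$. By the conditional form of (4), the total error is at least

$$\mathbb E\sum_{j:S_j<T}\Gamma(\tau_j).$$

Take a supporting line $\Gamma(u)\ge\Gamma(h)+k(u-h)$. Its intercept $\Gamma(h)-kh$ is at most $\Gamma(0)\le0$. Since the $\tau_j$ sum to $T$, the total error is at least

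$$n\big(\Gamma(h)-kh\big)+kT=n\Gamma(h).$$

Now (5) gives the constant $1/16$.

For the other constant, assume $\rho>1$. Let $\mu_i$ be the covariance eigenvalues of $X$ in $L^2[0,h]$, so that $\rho=(\sum\mu_i)^2/\sum\mu_i^2$. With $x=\theta V(h)$,

$$\Lambda(h)=\tfrac12\sum_i\log(1+2\theta\mu_i)\ge x-x^2/\rho .$$

Also $b\le-\log(1-a)$, because $\psi(a)\le a$. Choose $a=1-\rho^{-1/2}$ and $x=\sqrt{\rho(\log\rho)/2}$. Then

$$\frac{\Gamma(h)}{V(h)}\ge1-\frac1{\sqrt\rho}-\frac x\rho-\frac{\log\rho}{2x}=1-\frac{1+\sqrt{2\log\rho}}{\sqrt\rho}.$$

For the long-run statement, take $n=r'T$ with $r'>r$, let $T\to\infty$, and then let $r'\downarrow r$. Periodic sampling gives the upper bound. ∎

### Proof of Theorem 3

Let $\mathcal G_j=\mathcal F_{S_j}\vee\sigma(Y_j,Y_{j+1})$. The restarted source $\tilde X$ is independent of $\mathcal G_j$. The conditional error between two deliveries is

$$C_j=\mathbb E\Big[\int_{Y_j}^{Y_j+Z_j+Y_{j+1}}|\tilde X_t-c_t|^2dt\ \Big|\ \mathcal G_j\Big],$$

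where $c$ is $\mathcal G_j$-measurable. We may assume $\mathbb EC_j<\infty$ for $j<n$.

Put $\bar Z_j=\mathbb E[Z_j\mid\mathcal F_{S_j},Y_j]$. This equals $\mathbb E[Z_j\mid\mathcal G_j]$, because $Y_{j+1}$ is independent of $\mathcal F_{S_{j+1}}$. Set $c=0$ on $[0,Y_j)$ and apply Theorem 1 conditionally:

$$C_j+V(Y_j)\ge\tfrac1{16}V(Y_j+\bar Z_j+Y_{j+1}).$$

Keeping only the part of the integral over $[Y_j,Y_j+Y_{j+1}]$, and using convexity of $V$, also gives

$$C_j\ge V(Y_j+Y_{j+1})-V(Y_j)\ge V(Y_{j+1}).$$

Thus $\mathbb EV(Y_j)\le\mathbb EC_j$, and

$$\mathbb E\big[V(Y_j+\bar Z_j+Y_{j+1})-V(Y_j)\big]\le16\,\mathbb EC_j+15\,\mathbb EV(Y_j)\le31\,\mathbb EC_j .$$

Define $z(y)=\frac1n\sum_{j<n}\mathbb E[Z_j\mid Y_j=y]$. The corresponding age-based scheme has the same $\mathbb ED_n$. Its error is

$$n\,\mathbb E\big[V(Y_0+z(Y_0)+Y_1)-V(Y_0)\big].$$

By Jensen's inequality for $V$, this is at most $31\sum_{j<n}\mathbb EC_j$. ∎

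### Three complements

**LQG control.** Let $dx=(Ax+Bu)\,dt+G\,dW$ with $x_0=0$, where the square-integrable input $u$ is computed causally from the packets. Let $P$ be the stabilizing Riccati solution for weights $Q\succeq0$ and $R\succ0$, and put $L=R^{-1}B^\top P$. Completion of squares gives

$$\mathbb E\Big[\int_0^T(x^\top Qx+u^\top Ru)\,dt+x_T^\top Px_T\Big]=T\operatorname{tr}(G^\top PG)+\mathbb E\int_0^T|R^{1/2}(u+Lx)|^2dt .$$

The controller can compute the part of $x$ driven by $u$. So the last term is the error of a scheme for $H(t)=R^{1/2}Le^{At}G$. Periodic certainty-equivalent control makes it $V(h)$ per period. By Theorem 2, no joint design of trigger and controller reduces the excess cost by more than a factor 16 at the same rate.

**The best universal constant exceeds 4.** Take $dX=\frac12X\,dt+dW$, so $V(h)=e^h-1-h$. Sample when the prediction error reaches $\pm\sqrt6$.

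By Dynkin's formula the mean interval is $h=f(\sqrt6)$, where $f$ is even, $f(0)=0$ and $f''+xf'=2$. The power series gives $h=\sum_{k\ge1} t_k$, with

$$t_1=6,\qquad t_{k+1}=-\frac{6k}{(k+1)(2k+1)}\,t_k .$$

Thus $2.82<h<2.84$. By Itô's formula the mean error per interval is $6-h$. The gain over periodic sampling is $(e^h-1-h)/(6-h)>4$.

**Discrete time.** For $X_t=\sum_{s=1}^tH_{t-s}w_s$, the long-run factor 16 holds at every rate $1/(m+1)$ with $m$ a positive integer.

To see this, extend the source by $X_t=X_{\lceil t\rceil}$. Lemma 7 is unchanged. The proof of Lemma 6 with $u=1$ shows that $\Gamma$ is convex on the integers. Apply its supporting line at $m$ to the numbers of silent steps between transmissions. The long-run error is then at least $\Gamma(m)/(m+1)$, while periodic sampling gives $V(m)/(m+1)$.

## 5. Proof of Theorem 4

We build a source for which the best no-transmission region of the linear predictor has an inward corner. Near that corner, biasing the estimate in either direction increases the value of staying silent.

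### Step 1. Reduction to optimal stopping

We use the standard renewal reduction. For $\beta>0$ and a deterministic sequence $c$, let

$$\Phi(c)=\sup_\tau\ \mathbb E\sum_{t=1}^{\tau-1}\big(\beta-|x_t-c_t|^2\big),$$

where $\tau\ge1$ ranges over bounded stopping times of the noise. Independent randomization does not change this supremum.

**It suffices to find $\beta$ and $c$ with $\Phi(0)<\Phi(c)$.** Given these, put $\lambda=\beta+\Phi(0)$.

After a transmission at time $s$, the process $x_{s+t}-A^tx_s$ is a fresh copy of $x$. Suppose a policy uses the linear predictor and makes $N$ transmissions. On each of its $N+1$ silent runs, the sum of $\beta-|x_t-\hat x_t|^2$ has conditional mean at most $\Phi(0)$. Therefore

$$J_T-\beta T\ge(\lambda-\beta)\,\mathbb EN-(\mathbb EN+1)\,\Phi(0)=-\Phi(0).$$

This is part 1.

Next choose a bounded $\tau$ whose reward with offsets $c$ is $\Phi(0)+\gamma$, where $\gamma>0$. Repeat this rule after each transmission, and estimate $A^tx_s+c_t$ during silence. The cycles are i.i.d., have bounded length, and have mean cost $\beta\,\mathbb E\tau-\gamma$. Wald's identity gives part 2 with $\varepsilon=\gamma/\mathbb E\tau$.

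We will use the dynamic program for $\Phi(0)$. For a Markov source with kernel $P$ and one-step reward $r$, set $U_0=0$ and $U_{k+1}=(r+PU_k)_+$. Then $U_k$ is the optimal reward over at most $k$ steps, and $U_k\uparrow U=(r+PU)_+$.

Let $\tau^*$ be the first $t\ge1$ with $(r+PU)(x_t)\le0$. If $U$ is bounded, iterating this equation gives, for every $k\ge1$,

$$\Phi(0)=\mathbb E\sum_{1\le t<\tau^*\wedge k}r(x_t)+\mathbb E[U(x_k);\ \tau^*\ge k].\tag{6}$$

### Step 2. A random-walk lemma

Define

$$C=\{(y,z):|y|<1\ \text{ or }\ y^2+z^2<2\},\qquad R(y)=\big(\min\{1,2-y^2\}\big)_+^{3/2}.$$

The function $R$ equals 1 on $[-1,1]$ and is 3-Lipschitz.

For $\delta>0$, let $G_j=\delta(\xi_1+\dots+\xi_j)$, with $G_0=0$. Let $E_n$ be the event that $(G_{j-1},G_j)\in C$ for all $1\le j\le n$. Put

$$F(y,s)=\mathbb E\big[\mathbf 1_C\big(y,y+\delta(\xi+s)\big)\,R\big(y+\delta(\xi+s)\big)\big],\qquad g_n(s)=\mathbb E[F(G_n,s);E_n].$$

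**Lemma 8.** For all sufficiently small $\delta$, there are $n\ge0$ and $s$ with $g_n(s)>g_n(0)$.

*Proof.* Each $g_n$ is smooth and even. Moreover $g_n''(0)=\mathbb E[f(G_n);E_n]$, where

$$f(y)=\mathbb E\big[(\xi^2-1)\,\mathbf 1_C(y,y+\delta\xi)\,R(y+\delta\xi)\big],\qquad|f|\le2 .$$

On $E_n$ the walk stays in $(-\sqrt2,\sqrt2)$ through time $n-1$. In each block of $\lceil\delta^{-2}\rceil$ steps it leaves this interval with probability bounded below. Hence

$$L:=\sum_{n\ge0}\mathbb P(E_n)=O(\delta^{-2}).$$

It suffices to prove $\sum_ng_n''(0)>0$. Since $f(y)=0$ for $|y|\ge\sqrt2$, we split the sum into two ranges of $G_n$.

*The range $|y|<1$.* Here the indicator equals 1, so

$$f(y)=\mathbb E\big[(1-\xi^2)\big(1-R(y+\delta\xi)\big)\big]\ge-3\delta\,\mathbb E\big[|\xi|^3;\ |y+\delta\xi|\ge1\big].$$

Call $j$ an *exit* if $E_{j-1}$ holds and $|G_{j-1}|<1\le|G_j|$. After an exit at $j$, the event $E_{j+1}$ requires $|G_{j+1}|<1$. This has conditional probability at most $1/2$, so the expected number of exits is at most 2.

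With $\ell=\log(1/\delta)$, the contribution of this range is therefore at least

$$-3\delta\,\mathbb E\sum_{\text{exits }j}|\xi_j|^3\ \ge\ -3\delta\big(2\ell^3+L\,\mathbb E[|\xi|^3;|\xi|>\ell]\big).$$

This tends to 0 as $\delta\to0$.

*The range $1\le|y|<\sqrt2$.* Here $F(y,s)=\mathbb P\big(|y+\delta(\xi+s)|<\sqrt{2-y^2}\big)$. Differentiating twice gives

$$f(y)=u_-\varphi(u_-)-u_+\varphi(u_+),\qquad u_\pm=\frac{|y|\pm\sqrt{2-y^2}}{\delta}.$$

Since $u_+\ge1/\delta$, the subtracted terms total at most $L\delta^{-1}\varphi(1/\delta)$, which tends to 0. The terms $u_-\varphi(u_-)$ are nonnegative. We keep only the one at the first time $J$ with $|G_J|\ge1$; the event $E_J$ holds at that time.

The variable $\omega=(|G_J|-1)/\delta$ is the overshoot of a standard Gaussian walk, or of its negative, over the level $1/\delta$. By the renewal theorem for ladder heights [16, Chapters XI–XII], each of these two overshoots converges in law to a distribution on $(0,\infty)$. So there are constants $0<\omega_1<\omega_2$ with $\mathbb P(\omega_1\le\omega\le\omega_2)\ge1/2$ for all small $\delta$.

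On this event $u_-=2\omega+O(\delta)$. The retained term therefore has expectation at least a positive constant independent of $\delta$. It outweighs the vanishing negative contributions. ∎

Fix such $\delta$, $n$ and $s$.

### Step 3. A degenerate source

For $\kappa>8$, let $y_{-1}=y_0=0$ and

$$y_t=\kappa\Big(\frac{y_{t-1}-y_{t-2}}{\delta}+\xi_t\Big).$$

The state is $x_t=(y_{t-1},y_t)$, with transition matrix

$$A_0=\begin{pmatrix}0&1\\-\kappa/\delta&\kappa/\delta\end{pmatrix}.$$

For now, charge only the error in the first coordinate and take $\beta=1$. The reward is then $r(y,z)=1-y^2$.

**The value function.** Let $\mathcal B=(-2,2)^2$. We claim that

$$U_k(y,z)\le(1-y^2)_++2\,\mathbf 1_{\mathcal B}(y,z)\quad\text{for all }k .$$

From $(y,z)$ the next state is $(z,z')$, and $\mathbb P(|z'|<2)\le2/\kappa$. So the bound for $k$ implies

$$PU_k(y,z)\le(1-z^2)_++\tfrac4\kappa\,\mathbf 1\{|z|<2\}\le2\cdot\mathbf 1\{|z|<2\}.$$

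This gives the bound for $k+1$, proving the claim. Since also $U\ge(1-y^2)_+$, we obtain

$$0\le PU(y,z)-(1-z^2)_+\le4/\kappa .$$

Two consequences follow as $\kappa\to\infty$.

- The continuation region $C_\kappa=\{r+PU>0\}$ satisfies $C\subseteq C_\kappa\subseteq\{|y|<2\}$. Its indicator converges to $\mathbf 1_C$ off the null set $\partial C$.
- The function $\Delta_\kappa=U-(1-y^2)_+$ lies between $0$ and $2\,\mathbf 1_{\mathcal B}$. It converges to $\Delta(y,z)=(\min\{1,2-y^2\}-z^2)_+$, and $\int\Delta(y,z)\,dz=\frac43R(y)$.

**Biasing the estimate.** Put $k=n+2$. Let $c_t=0$ for $t<k$ and $c_t=A_0^{t-k}(0,\kappa s)^\top$ for $t\ge k$. From time $k$ on, $x_t-c_t$ is again a Markov chain with kernel $P$.

Follow $\tau^*$ through time $k-1$, and then use a nearly optimal bounded rule for $x_t-c_t$. Comparison with (6) gives

$$\Phi(c)-\Phi(0)\ge\Psi_\kappa(s)-\Psi_\kappa(0),\qquad \Psi_\kappa(s)=\mathbb E\big[\Delta_\kappa(y_{n+1},\,y_{n+2}-\kappa s);\ \tau^*\ge n+2\big].$$

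Writing out the Gaussian densities, with $z=y_{n+2}-\kappa s$,

$$\begin{aligned}\kappa^{n+2}\Psi_\kappa(s)=\int&\prod_{j=1}^{n+1}\Big[\mathbf 1_{C_\kappa}(y_{j-1},y_j)\,\varphi\Big(\frac{y_j}\kappa-\frac{y_{j-1}-y_{j-2}}\delta\Big)\Big]\\&\times\varphi\Big(\frac z\kappa+s-\frac{y_{n+1}-y_n}\delta\Big)\,\Delta_\kappa(y_{n+1},z)\ dz\,dy_1\cdots dy_{n+1}.\end{aligned}$$

The integrand is uniformly bounded and vanishes outside $(-2,2)^{n+2}$, so dominated convergence applies.

In the limit, the Gaussian factor with $j=1$ is $\varphi(0)$. The remaining Gaussian factors equal $\delta^{n+1}$ times the density of the walk of Step 2, with its last step shifted by $\delta s$. Integrating out $z$ gives

$$\lim_{\kappa\to\infty}\kappa^{n+2}\Psi_\kappa(s)=\tfrac43\,\varphi(0)\,\delta^{n+1}g_n(s).$$

The same holds with $s$ replaced by 0. By Lemma 8, $\Phi(c)>\Phi(0)$ for large $\kappa$. Fix such a $\kappa$ and the corresponding $c$.

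### Step 4. Removing the degeneracy

For $(A',\eta)$ near $(A_0,0)$, consider

$$\zeta_t=A'\zeta_{t-1}+D_\eta w_t,\qquad D_\eta=\operatorname{diag}(\eta\kappa,\kappa),\qquad r(\zeta)=1-(\zeta^{(1)})^2-\eta^2(\zeta^{(2)})^2 .$$

At $(A_0,0)$ this is the model of Step 3. We show that the strict inequality $\Phi(c)>\Phi(0)$ persists nearby.

Each reward $r(\zeta_t-c_t)$ is continuous in $(A',\eta)$ as an element of $L^1$. So the finite-horizon optimal values are continuous, and their supremum $\Phi(c)$ is lower semicontinuous. It remains to show that $\Phi(0)$ is continuous.

Given the past up to time $t-2$, the coordinate $\zeta_t^{(1)}$ is Gaussian with variance at least $(\kappa A'_{12})^2\ge64$. The conditional mean of $\exp(-(\zeta^{(1)}_t)^2)$ is therefore at most $1/8$. From any initial state,

$$\mathbb E\Big(\sum_{j=1}^tr(\zeta_j)\Big)_+\le\mathbb E\exp\sum_{j=1}^tr(\zeta_j)\le e^t\,8^{-\lfloor t/2\rfloor}.$$

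Since $e^2<8$, summing over $t$ gives $PU\le B_0$ for an absolute constant $B_0$.

Continuing at time $t$ thus requires $(\zeta^{(1)}_t)^2<1+B_0$. Given the past up to time $t-2$, this has probability at most an absolute constant $q<1$. The last term of (6) is therefore at most $(1+B_0)\,q^{\lfloor(k-1)/2\rfloor}$. So $\Phi(0)$ is a uniform limit of finite-horizon values, and is continuous.

Finally, fix a small $\eta>0$ and put $x_t=D_\eta^{-1}\zeta_t$. This is model (1) with $A=D_\eta^{-1}A'D_\eta$. The reward becomes $(\eta\kappa)^2(\beta-|x|^2)$ with $\beta=(\eta\kappa)^{-2}$. Step 1 now applies to every $A$ near the invertible matrix

$$\begin{pmatrix}0&1/\eta\\-\eta\kappa/\delta&\kappa/\delta\end{pmatrix}.$$

This proves Theorem 4. ∎

## 6. Proof of Corollary 5

The model of [12] is finite-horizon LQG control with noisy measurements and a price per packet. Packets carry the sensor's Kalman estimate and arrive one step later. Its Theorem 1 asserts that a global optimum is attained by certainty-equivalent control based on the linear predictor. We embed Theorem 4 in this model.

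Take $A$ and $\lambda$ from Theorem 4, and a small $\gamma>0$. Use the plant $\chi_{k+1}=A\chi_k+u_k+\nu_k$ with measurements $\chi_k+v_k$, for $0\le k\le T$. The independent Gaussian inputs are centered, with

$$\operatorname{Cov}\chi_0=(1+\gamma)I,\qquad\operatorname{Cov}\nu_k=(1+\gamma)I-\gamma AA^\top\succ0,\qquad\operatorname{Cov}v_k=\gamma(1+\gamma)I .$$

The sensor's Kalman estimate $\check\chi_k$ then has prior error covariance $(1+\gamma)I$ and posterior error covariance $\gamma I$ at every step. So its corrections are i.i.d. $N(0,I)$. Let $p_0=0$ and $p_{k+1}=Ap_k+u_k$. Then $x_{k+1}:=\check\chi_k-p_k$ is exactly the source (1).

Choose the terminal, input and running state weights

$$S=(1+\gamma)(A^{-2})^\top A^{-2},\qquad R=\gamma S,\qquad Q=S-\tfrac{\gamma}{1+\gamma}A^\top SA\succ0 .$$

The Riccati solution is constantly $S$, the gain is $L=A/(1+\gamma)$, and $(LA)^\top(S+R)(LA)=I$. With packet price $\lambda$, completion of squares reduces the objective, up to an additive constant and a positive factor, to

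$$\mathbb E\sum_{k=0}^T\Big(\lambda\mathbf 1\{\text{transmission at }k\}+(u_k+L\chi_k)^\top(S+R)(u_k+L\chi_k)\Big).$$

Take any transmission policy and estimator for (1). Send $x_k$ at plant time $k-1$ whenever the policy says to, and send nothing at time $T$. Apply $u_k=-L(p_k+A\hat x_k)$. Then

$$u_k+L\chi_k=L(\chi_k-p_k-Ax_k)+LA(x_k-\hat x_k).$$

The first bracket is the sensor's one-step prediction error. It is independent of the second bracket and has fixed covariance. So the objective equals $J_T$ plus a constant that does not depend on the scheme.

The solution asserted in [12] has this form with $\hat x$ the linear predictor; a transmission at time $T$ could only add cost. By Theorem 4 it is strictly suboptimal once $T>2K/\varepsilon$. ∎

## 7. What remains open

The best universal factor in Theorem 2 lies in $(4,16]$, and I have not determined it. The sources in Theorem 4 are strongly unstable, and the improvement exhibited is very small. That theorem settles the question of exact optimality, but it does not show a large practical gain from silence.
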